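\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathbf M}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
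\newtheorem{rem}[theorem]{Remark}

\title{Mean curvature under weak limits of manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a lower bound for the mean curvature of the boundary, of either sign, survives weak convergence of three manifolds whose scalar curvatures are bounded below. This applies to volume above distance below convergence, with no assumption on the boundary areas, and to intrinsic flat convergence with converging volumes and boundary areas. We also prove that if a weak limit of closed three manifolds with scalar curvature bounded below has a corner along a surface, then Miao's corner condition must hold. Both results come from a property of limits whose metric is only continuous: a $\mu$-bubble cannot stay in place when its prescribing function is increased.
\end{abstract}

\maketitle

\section{Introduction}

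On a manifold with boundary, a lower bound for the scalar curvature is of little use unless it is paired with a lower bound for the mean curvature of the boundary. The two appear together in doubling constructions, fill-in problems, and the theory of quasi-local mass. To take limits in such problems, one has to know that both inequalities hold on the limit space.

Much is now known about the interior inequality. It is closed under $C^0$-convergence of metrics, by work of Gromov \cite{gromov2014} and Bamler \cite{bamler}, though not under uniform convergence of distances \cite{leetopping}. In dimension three, Mazurowski and Yao \cite{my} showed that it passes to a smooth closed limit when the volumes converge and there are almost $1$-Lipschitz maps onto the limit. Later papers treat convergence in measure \cite{mymeasure}, intrinsic flat convergence \cite{flat}, and closed integral current spaces \cite{current}. Here we address the boundary inequality. Mean curvature is computed with the outward normal, so that the unit ball in $\R^3$ has $H=2$.

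\begin{theorem}\label{thm:main}
Let $(M_k,g_k)$ and $(M,g)$ be smooth, compact, connected, oriented three manifolds with boundary, with $\vol(M_k)\to\vol(M)$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] there are $\lambda_k$-Lipschitz maps $f_k\colon (M_k,\bd M_k)\to (M,\bd M)$ of degree one, with $\lambda_k\to1$;
\item[(b)] $M_k\to M$ in the intrinsic flat sense, and $\area(\bd M_k)\to\area(\bd M)$.
\end{itemize}
If there are constants $\kappa,\eta\in\R$ such that $R_{g_k}\ge\kappa$ and $H_{\bd M_k}\ge\eta$ for all $k$, then $H_{\bd M}\ge\eta$.
\end{theorem}

The value of $\kappa$ does not enter the conclusion. In case (a), nothing is assumed about the area or the topology of $\bd M_k$.

\subsection{Discussion}
The general problem of deciding which consequences of a scalar curvature bound persist under weak convergence is discussed by Gromov \cite[Section 6.8]{gromov4} and by Sormani et al.\ \cite{sormani}. We consider the part of this problem that concerns curvature concentrated on a surface.

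\begin{question}\label{q:main}
Suppose that manifolds with a uniform lower bound on scalar curvature converge weakly, without loss of volume. Does the boundary of the limit inherit their lower bound on mean curvature? If the limit has a corner along a hypersurface, must the mean curvature jump in the direction that represents non-negative scalar curvature?
\end{question}

We know of no earlier answer for the types of convergence in Theorem \ref{thm:main}. The results for smooth closed limits do not give one by doubling \cite{gl}. The double of $M$ is singular exactly where the information is wanted. Moreover, doubling forgets the value of $\eta$ when $\eta>0$, and it destroys the scalar curvature bound when $\eta<0$. Negative bounds do arise in practice. In the inequality form of Bartnik's extension problem \cite{bartnik,jauregui}, the outward mean curvature of an extension is bounded below by minus the mean curvature of the given region.

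We work with one notion of convergence that contains both cases of Theorem \ref{thm:main}. Currents are understood in the sense of Ambrosio and Kirchheim \cite{ak}.

\begin{defn}\label{def:weak}
Let $M_k$ and $M$ be compact, connected, oriented, smooth three manifolds with possibly empty boundary. Let $g_k$ be a smooth metric on $M_k$, and let $g$ be a continuous metric on $M$. We say that $M_k$ \emph{converges weakly} to $M$ if $M$ embeds isometrically in a complete metric space $Z$, and there are $\lambda_k$-Lipschitz maps $f_k\colon M_k\to Z$ with $\lambda_k\to1$, such that
\begin{itemize}
\item[(i)] $(f_k)_\sharp\lb M_k\rb\to\lb M\rb$ weakly as currents,
\item[(ii)] $\vol(M_k)\to\vol(M)$, and
\item[(iii)] $\area\{x\in\bd M_k:\dist(f_k(x),\bd M)\ge\eps\}\to0$ for every $\eps>0$.
\end{itemize}
\end{defn}

In case (a) we can take $Z=M$. This case includes $C^0$-convergence and the volume above distance below convergence of \cite{aps,ap}. In case (b), the space $Z$ and isometric embeddings $f_k$ are provided by \cite[Theorem 4.2]{sw}. Condition (iii) then follows from the lower semicontinuity of the mass of $(f_k)_\sharp\lb\bd M_k\rb$ on open neighborhoods of $\bd M$.

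Write $B_r(p)$ for an open ball in $Z$. Theorem \ref{thm:main} is a special case of the following local statement, which also covers lower bounds that vary along the boundary.

\begin{theorem}\label{thm:local}
Suppose that $M_k$ converges weakly to $M$ and that $g$ is smooth. Let $p\in\bd M$ and $r_0>0$. Assume that
\begin{equation}\label{eq:bounds}
R_{g_k}\ge\kappa\ \text{ on } f_k^{-1}(B_{r_0}(p)),\qquad
H_{\bd M_k}\ge\eta\ \text{ on } \bd M_k\cap f_k^{-1}(B_{r_0}(p))
\end{equation}
for all $k$. Then $H_{\bd M}(p)\ge\eta$.
\end{theorem}

Next, let a closed manifold $M$ be divided into compact regions $M_-$ and $M_+$ by a smooth surface $\Sigma$. A continuous metric $g$ has a \emph{corner} along $\Sigma$ if it is smooth up to the boundary on each region. Let $H_\pm$ be the mean curvature of $\Sigma$ in $M_\pm$, in both cases with respect to the normal pointing into $M_+$. Miao \cite{miao} showed that the condition $H_-\ge H_+$ lets one smooth $g$ while keeping the scalar curvature bounded below. This condition turns out to be necessary, even if one allows weak approximation by manifolds of other topological types.

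\begin{theorem}\label{thm:corner}
Suppose that closed manifolds $M_k$ with $R_{g_k}\ge\kappa$ converge weakly to $(M,g)$, where $g$ has a corner along $\Sigma$. Then $H_-\ge H_+$ on $\Sigma$.
\end{theorem}

Thus both parts of Question \ref{q:main} have a positive answer in dimension three, for the convergence of Definition \ref{def:weak}. We deduce the two theorems from a statement about general continuous limits. For a Caccioppoli set $E\subset M$, let $P(E)$ be its perimeter, \emph{including} the part that lies on $\bd M$. Put
\[
\A^h(E)=P(E)-\int_E h\,dv.
\]
A minimizer of $\A^h$ among all Caccioppoli sets in $M$ is called a \emph{$\mu$-bubble}.

\begin{theorem}\label{thm:pin}
Suppose that $M_k$ converges weakly to $M$ and that \eqref{eq:bounds} holds for a point $p\in M$. Let $h$ and $w\ge0$ be Lipschitz functions on $M$ with $h(p)<\eta$ and $w(p)>0$. If a set $E_0$ minimizes both $\A^h$ and $\A^{h+w}$, then $p\notin\spt\bd\lb E_0\rb$.
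\end{theorem}

\begin{rem}
The scalar curvature bound in Theorem \ref{thm:main} cannot be dropped. On $T^2\times[0,1]$, consider $dt^2+\phi_k(t)^2g_{T^2}$, where $\phi_k\ge1$, $\phi_k\to1$ uniformly, and $\log\phi_k$ has outward derivative $1$ at both ends. These metrics have $H=2$, while their limit has $H=0$.

The convergence of volumes cannot be dropped either. The exponential map is a $1$-Lipschitz diffeomorphism from the Euclidean ball of radius $\pi/2$, which has $H=4/\pi$, onto the round hemisphere, which has $H=0$.
\end{rem}

\subsection{Sketch of Proof}
We describe the argument for Theorem \ref{thm:local}. Suppose that $H_{\bd M}(p)<\eta$. Extend the outward normal of $\bd M$ to a vector field $X$ with $|X|\le1$, in such a way that $h=\dv X$ equals $H_{\bd M}$ on the boundary. Then $M$ itself minimizes $\A^{h+s}$ for every $s\ge0$, so the minimum value
\begin{equation}\label{eq:affine}
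e(s)=-s\vol(M)
\end{equation}
is an affine function of $s$. We transplant $h$ to $M_k$ and show that the corresponding minimum values $e_k(s)$ converge to $e(s)$. The scheme of calibrating a model $\mu$-bubble, lifting its prescribing function, and applying Gauss--Bonnet to one large piece of the approximating bubble is that of \cite{my}.

For small $s$, the boundary of $M_k$ is a barrier near $p$. The minimizer in $M_k$ is therefore bounded there by a smooth interior surface $\Gamma$, which is free to move. We use the scalar curvature bound to find a variation of $\Gamma$ that sweeps out volume at a definite rate and has bounded second variation. This gives
\begin{equation}\label{eq:concave}
e_k''(s)\le-c<0
\end{equation}
in the barrier sense, with $c$ independent of $k$. Such barrier arguments are familiar for isoperimetric profiles; see Bavard--Pansu \cite{bp} and Bray \cite{bray}. Inequality \eqref{eq:concave} passes to the limit and contradicts \eqref{eq:affine}.

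Two natural extensions are not proved here.

\begin{question}
Does Theorem \ref{thm:main} hold in higher dimensions? Our bound on the second variation depends on the Gauss--Bonnet theorem.
\end{question}

\begin{question}
Can condition (iii) be removed from Definition \ref{def:weak} in Theorem \ref{thm:local}? It is used only to build the competitors in Proposition \ref{prop:values}.
\end{question}

\subsection{Organization}
Section \ref{sec:prelim} collects what we need about currents, Caccioppoli sets, $\mu$-bubbles, and parallel sets on surfaces. In Section \ref{sec:main} we prove Theorem \ref{thm:pin} and deduce Theorems \ref{thm:local} and \ref{thm:corner}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Currents}
An $m$-current $T$ in a metric space $Z$ acts on tuples $(\psi,\pi_1,\dots,\pi_m)$ of Lipschitz functions, which stand for the forms $\psi\,d\pi_1\wedge\dots\wedge d\pi_m$. Weak convergence means convergence on each tuple. We write $\|T\|$ for the mass measure and $\M(T)$ for the total mass. Pushforward by a Lipschitz map $f$ commutes with $\bd$ and preserves integral currents. If $f$ is $1$-Lipschitz, then $\|f_\sharp T\|\le f_*\|T\|$.

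\begin{theorem}[Ambrosio--Kirchheim {\cite[Theorems 5.2 and 8.5]{ak}}]\label{thm:ak}
Let $T_k$ be integral $m$-currents in a compact metric space, with $\M(T_k)+\M(\bd T_k)$ bounded. Then a subsequence converges weakly to an integral current.
\end{theorem}

We also use the following form of lower semicontinuity, which is immediate from the definition of mass. If $T_k\to T$ weakly, $\|T_k\|\le\alpha_k$, and the measures $\alpha_k$ converge weakly to $\alpha$, then $\|T\|\le\alpha$.

\subsection{Caccioppoli Sets}
Let $M$ be a compact, oriented three manifold with a continuous metric. Near each point, $M$ is $(1+\eps)$-bi-Lipschitz to an open subset of a Euclidean half-space. Hence an integral $3$-current supported in $M$ has the form $\theta\lb M\rb$ with $\theta$ an integer valued BV function, and its mass measure is $|\theta|\,dv$; see \cite[Theorem 3.7]{ak}. For a Caccioppoli set $E$ we have $P(E)=\M(\bd\lb E\rb)$. This is the usual perimeter of $E$ in an extension of $M$ across its boundary. In particular,
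\begin{equation}\label{eq:submod}
P(E\cap F)+P(E\cup F)\le P(E)+P(F).
\end{equation}
We refer to \cite{maggi} for the theory of these sets.

\begin{prop}\label{prop:approx}
For each Caccioppoli set $E\subset M$ there are smooth compact domains $E_j\subset\inter M$ with $\vol(E_j\Delta E)\to0$ and $P(E_j)\to P(E)$. If $E\subset\inter M$ is a smooth compact domain, then
\[
\vol\{0<\dist(\cdot,E)\le\tau\}=\tau P(E)+o(\tau)\quad\text{as }\tau\to0.
\]
\end{prop}

\begin{proof}
Suppose first that the metric is smooth. For the first claim, flow $E$ for a short time along a vector field that points inward on $\bd M$, and then apply the usual smooth approximation of Caccioppoli sets. The second claim is the tube formula. A continuous metric lies between $(1-\eps)g'$ and $(1+\eps)g'$ for some smooth metric $g'$. Distances, perimeters, and volumes then differ by factors $1+O(\eps)$, and we let $\eps\to0$.
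\end{proof}

\subsection{\texorpdfstring{$\mu$}{mu}-Bubbles}
Let $N$ be a smooth, compact, oriented Riemannian three manifold with boundary, and let $h\in C^\infty(N)$. Minimizers of $\A^h$ exist by the direct method. They may touch $\bd N$, but only where $\bd N$ fails to be a barrier.

\begin{prop}\label{prop:barrier}
Let $\Omega$ minimize $\A^h$, and let $U\subset N$ be an open set such that $H_{\bd N}>h$ on $U\cap\bd N$. Then $\bd\lb\Omega\rb\res U=\lb\Gamma\rb$, where $\Gamma$ is a smooth embedded surface without boundary that is closed in $U$, is disjoint from $\bd N$, and has mean curvature $h$.
\end{prop}

\begin{proof}
In the interior this is the standard regularity theory for minimizers in dimension three \cite{maggi}. It remains to show that $\Omega$ has measure zero near each point $x_0\in U\cap\bd N$.

Work in a coordinate chart centered at $x_0$, and put
\[
u(x)=-\dist(x,\bd N)-\eps|x|^2,\qquad Y=\frac{\grad u}{|\grad u|}.
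\]
For small $\eps>0$ we have $\dv Y>h$ on a neighborhood $V$ of $x_0$. For small $t>0$, the set $\{u>-t\}$ is a neighborhood of $x_0$ in $N$ whose closure lies in $V$. Let $G=\Omega\cap\{u>-t\}$. For almost every such $t$, the divergence theorem gives
\[
\int_G\dv Y\,dv\le\|\bd\lb\Omega\rb\|(\{u>-t\})-\area(\Omega\cap\{u=-t\})=P(\Omega)-P(\Omega\setminus G).
\]
Therefore
\[
0\ge\A^h(\Omega)-\A^h(\Omega\setminus G)\ge\int_G(\dv Y-h)\,dv,
\]
and so $G$ has measure zero.
\end{proof}

Let $\nu$ be the normal to $\Gamma$ pointing out of $\Omega$, and let $\zeta\in C_c^\infty(\Gamma)$. Let $\Omega_t$ be obtained by replacing $\Gamma$ with the normal graph of $t\zeta$. Then
\begin{equation}\label{eq:second}
\A^h(\Omega_t)=\A^h(\Omega)+\frac{t^2}{2}Q(\zeta)+o(t^2),
\end{equation}
where
\[
Q(\zeta)=\int_\Gamma|\grad\zeta|^2-\big(\ric(\nu,\nu)+|A|^2+\nu(h)\big)\zeta^2\,da.
\]
Let $K_\Gamma$ be the Gauss curvature of $\Gamma$. The Schoen--Yau rearrangement \cite{sy} of the Gauss equation reads $\ric(\nu,\nu)+|A|^2=\frac12(R+|A|^2+H^2)-K_\Gamma$. It gives
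\begin{equation}\label{eq:gauss}
Q(\zeta)\le\int_\Gamma|\grad\zeta|^2+K_\Gamma\zeta^2+\Big(|\grad h|-\frac R2\Big)\zeta^2\,da.
\end{equation}

\subsection{Parallel Sets}
Our surfaces are controlled only locally, so we need a version of the Gauss--Bonnet theorem with a cutoff. Let $D$ be a compact domain with smooth boundary in a Riemannian surface $\Gamma$. Write $D_t=\{x:\dist_\Gamma(x,D)\le t\}$, and let $\ell(t)$ be the length of $\bd D_t$.

\begin{theorem}[Fiala \cite{fiala}, Hartman \cite{hartman}; see {\cite[Chapter 4]{sst}}]\label{thm:fiala}
Assume that $D_r$ is compact. Then $\bd D_t$ is piecewise smooth for almost every $t\in(0,r)$, and
\[
\ell'(t)\le2\pi\chi(D_t)-\int_{D_t}K_\Gamma\,da
\]
in the sense of distributions on $(0,r)$.
\end{theorem}

The next computation is of the kind used for stable surfaces by Gulliver--Lawson \cite{gulliver} and Castillon \cite{castillon}. What matters for us is that the bound involves neither the diameter of $D$ nor the length of $\bd D$.

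\begin{prop}\label{prop:cutoff}
Assume that $D$ is connected and $D_r$ is compact. Then there is a Lipschitz function $\zeta\colon\Gamma\to[0,1]$, equal to $1$ on $D$ and supported in $D_r$, such that
\[
\int_\Gamma|\grad\zeta|^2+K_\Gamma\zeta^2\,da\le4\pi+C_0r^{-2}\area(D_r).
\]
Here $C_0$ is an absolute constant.
\end{prop}

\begin{proof}
By scaling a fixed function, choose a smooth, non-increasing $\phi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,r/3]$ and $0$ on $[2r/3,\infty)$, and satisfies $(\phi')^2+|(\phi^2)''|\le C_0r^{-2}$. Put $\zeta=\phi(\dist_\Gamma(\cdot,D))$. Each $D_t$ is connected, so $\chi(D_t)\le2$. We test Theorem \ref{thm:fiala} against the non-negative function $-(\phi^2)'$ to get
\[
\int_\Gamma K_\Gamma\zeta^2\,da=\int_0^r-(\phi^2)'(t)\int_{D_t}K_\Gamma\,da\,dt\le4\pi-\int_0^r(\phi^2)''(t)\,\ell(t)\,dt.
\]
By the co-area formula, $\int_\Gamma|\grad\zeta|^2\,da=\int_0^r(\phi')^2\ell\,dt$ and $\int_0^r\ell\,dt\le\area(D_r)$. The estimate follows.
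\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

Most of this section is devoted to Theorem \ref{thm:pin}. We assume its hypotheses and suppose, for contradiction, that $p\in\spt\bd\lb E_0\rb$.

\begin{rem}
We may assume that each $f_k$ is $1$-Lipschitz. To arrange this, replace $g_k$ by $\lambda_k^2g_k$. Then \eqref{eq:bounds} holds for large $k$ after decreasing $\kappa$ and $\eta$ slightly, and we can keep $h(p)<\eta$.

We may also assume that $Z$ is compact. Indeed, the map
\[
\iota(z)=\min\{\dist(z,\cdot),\diam M\}
\]
sends $Z$ into the space of $1$-Lipschitz functions $M\to[0,\diam M]$, which is compact in the supremum norm. This map is $1$-Lipschitz, is isometric on $M$, and satisfies $\|\iota(z)-\iota(p)\|\ge\min\{\dist(z,p),\diam M\}$. Hence the maps $\iota\circ f_k$ satisfy Definition \ref{def:weak} and \eqref{eq:bounds}, with a smaller $r_0$ if necessary.
\end{rem}

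We first record what happens to volume. Let $m_k=(f_k)_*dv_k$.

\begin{prop}\label{prop:compact}
The measures $m_k$ converge weakly to the volume measure $dv$ of $M$. Moreover, let $\Omega_k\subset M_k$ be Caccioppoli sets with bounded perimeters. Then, along a subsequence, there is a Caccioppoli set $E\subset M$ such that
\[
(f_k)_\sharp\lb\Omega_k\rb\to\lb E\rb,\qquad (f_k)_*(dv_k\res\Omega_k)\to dv\res E,\qquad P(E)\le\liminf P(\Omega_k).
\]
\end{prop}

\begin{proof}
Any subsequential limit of $m_k$ is at least $\|\lb M\rb\|=dv$, by (i). It has the same total mass as $dv$, by (ii). So $m_k\to dv$.

Using Theorem \ref{thm:ak}, pass to a subsequence along which $(f_k)_\sharp\lb\Omega_k\rb$ converges to an integral current $T$. We can also assume that the pushforwards of $dv_k\res\Omega_k$ and $dv_k\res(M_k\setminus\Omega_k)$ converge to measures $\alpha$ and $\beta$. Then
\[
\|T\|\le\alpha,\qquad\|\lb M\rb-T\|\le\beta,\qquad\alpha+\beta=dv.
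\]
Hence $T=\theta\lb M\rb$, where $\theta$ is integer valued and $|\theta|+|1-\theta|\le1$. It follows that $\theta$ is the characteristic function of a Caccioppoli set $E$, and that $\alpha=dv\res E$. The last assertion is the lower semicontinuity of mass.
\end{proof}

\subsection{The Model \texorpdfstring{$\mu$}{mu}-Bubble}
Extend $h$ and $w$ to Lipschitz functions on $Z$ with $w\ge0$, and abbreviate $B_t=B_t(p)$. The set $E_0$ minimizes every convex combination of $\A^h$ and $\A^{h+w}$, so we may replace $w$ by a small positive multiple of itself. We can then choose $r\in(0,r_0/4)$ and $\delta>0$ such that
\begin{equation}\label{eq:room}
w\ge2\delta\quad\text{and}\quad h+w\le\eta-2\delta\qquad\text{on }B_{4r}.
\end{equation}
For $s\in[0,1]$, write $\A_s=\A^{h+sw}$ and $e(s)=\min\A_s$.

\begin{prop}\label{prop:model}
The function $e$ is affine on $[0,1]$. If $0<s<1$, then every minimizer of $\A_s$ agrees with $E_0$ almost everywhere in $M\cap B_{4r}$.
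\end{prop}

\begin{proof}
We have $e(s)=\A_s(E_0)$, which is affine in $s$. Let $E$ be any Caccioppoli set. Since $E_0$ minimizes $\A_0$ and $\A_1$,
\begin{align*}
\A_s(E\cap E_0)-\A_s(E_0)&\ge s\int_{E_0\setminus E}w\,dv,\\
\A_s(E\cup E_0)-\A_s(E_0)&\ge(1-s)\int_{E\setminus E_0}w\,dv.
\end{align*}
Adding these and using \eqref{eq:submod}, we obtain
\[
\A_s(E)-\A_s(E_0)\ge\min\{s,1-s\}\int_{E\Delta E_0}w\,dv.
\]
The second claim follows because $w>0$ on $B_{4r}$.
\end{proof}

\subsection{The \texorpdfstring{$\mu$}{mu}-Bubbles in \texorpdfstring{$M_k$}{Mk}}
By mollification, choose smooth functions $h_k$ and $w_k$ on $M_k$ such that
\[
\sup|h_k-h\circ f_k|+\sup|w_k-w\circ f_k|\to0,\qquad|\grad h_k|+|\grad w_k|\le L,
\]
with $L$ independent of $k$. On $M_k$, put $\A_{k,s}=\A^{h_k+sw_k}$ and $e_k(s)=\min\A_{k,s}$. The function $e_k$ is a finite infimum of affine functions of $s\in\R$, so it is continuous.

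Let $\Omega$ minimize $\A_{k,s}$ for some $s\in[0,1]$. Comparison with the empty set gives
\begin{equation}\label{eq:area}
P(\Omega)\le\sup(|h_k|+|w_k|)\vol(M_k)\le A_0,
\end{equation}
where $A_0$ is independent of $k$ and $s$. Define
\[
\rho_k=\dist(f_k(\cdot),p),\qquad U_k=\{\rho_k<4r\}.
\]
The function $\rho_k$ is $1$-Lipschitz. For large $k$, \eqref{eq:room} implies that $w_k\ge\delta$ and $h_k+sw_k<\eta$ on $U_k$. By Proposition \ref{prop:barrier}, the boundary of $\Omega$ in $U_k$ is then a smooth surface $\Gamma$ that is closed in $U_k$ and does not meet $\bd M_k$. In particular, $\Gamma\cap\{\rho_k\le3r\}$ is compact.

\subsection{Convergence}
We next compare the minimum values. The competitors are sublevel sets of a distance function on $Z$, a device also used by Jauregui and Lee \cite{jl}.

\begin{prop}\label{prop:values}
Let $s_k\to s$ in $[0,1]$, and let $\Omega_k$ minimize $\A_{k,s_k}$. Then $e_k(s_k)\to e(s)$. Every subsequential limit of $\Omega_k$, in the sense of Proposition \ref{prop:compact}, minimizes $\A_s$.
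\end{prop}

\begin{proof}
By \eqref{eq:area} and Proposition \ref{prop:compact}, every subsequence has a further subsequence with a limit $E$, and along it
\[
e(s)\le\A_s(E)\le\liminf e_k(s_k).
\]
So it is enough to prove that $\limsup e_k(s_k)\le e(s)$. By Proposition \ref{prop:approx}, this follows if $\limsup e_k(s_k)\le\A_s(F)$ for every smooth compact domain $F\subset\inter M$. The case $F=\emptyset$ is trivial.

Let $d=\dist(\cdot,F)$ on $Z$. Fix $\tau>0$ with $3\tau<\dist(F,\bd M)$, and put $W=\{\tau\le d\le2\tau\}$. By the co-area formula, there is $t_k\in(\tau,2\tau)$ such that the perimeter of $F_k=\{d\circ f_k<t_k\}$ in $\inter M_k$ is at most $m_k(W)/\tau$. Points of $\{d\le2\tau\}$ have distance at least $\tau$ from $\bd M$. So the part of $P(F_k)$ lying on $\bd M_k$ tends to zero, by (iii). Since $W$ is closed, we obtain
\[
\limsup P(F_k)\le\frac{\vol(W\cap M)}{\tau}.
\]

For the bulk term, let $\phi=\min\{1,(2-d/\tau)_+\}$. The characteristic function of $F_k$ equals $\phi\circ f_k$ outside $f_k^{-1}(W)$. Since $m_k\to dv$, it follows that
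\[
\limsup\left|\int_{F_k}(h_k+s_kw_k)\,dv_k-\int_M(h+sw)\phi\,dv\right|\le\sup(|h|+|w|)\vol(W\cap M).
\]
Proposition \ref{prop:approx} gives $\vol(W\cap M)=\tau P(F)+o(\tau)$. We now use $e_k(s_k)\le\A_{k,s_k}(F_k)$, let $k\to\infty$, and then let $\tau\to0$.
\end{proof}

From now on, $s$ ranges over $I=[\frac13,\frac23]$. The surface $\Gamma$ may have many components, so we need to know that they are not all small.

\begin{prop}\label{prop:component}
There is $a_0>0$ with the following property. For all large $k$, all $s\in I$, and every minimizer $\Omega$ of $\A_{k,s}$, the surface $\Gamma\cap\{\rho_k<2r\}$ contains a compact, connected domain $D$ with smooth boundary and $\area(D)\ge a_0$.
\end{prop}

\begin{proof}
Since $p\in\spt\bd\lb E_0\rb$, there are Lipschitz functions $\psi,\pi_1,\pi_2$ on $Z$, with $\spt\psi\subset B_r$, such that $\bd\lb E_0\rb(\psi,\pi_1,\pi_2)=2$. We claim that
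\begin{equation}\label{eq:flux}
\big((f_k)_\sharp\bd\lb\Omega\rb\big)(\psi,\pi_1,\pi_2)\ge1
\end{equation}
for all large $k$, uniformly in $s\in I$ and $\Omega$. Otherwise, Proposition \ref{prop:values} produces a minimizer $E$ of some $\A_s$, $s\in I$, with $\bd\lb E\rb(\psi,\pi_1,\pi_2)\le1$. This is impossible because $E$ agrees with $E_0$ in $B_{4r}$, by Proposition \ref{prop:model}.

Choose a Lipschitz function $\xi$ on $Z$ that equals $1$ on $B_r$ and vanishes outside $B_{3r/2}$. Define
\[
\Phi=(\psi,\xi\pi_1,\xi\pi_2)\circ f_k\colon M_k\to\R^3.
\]
The Lipschitz constant of $\Phi$ is bounded independently of $k$. Let $\Gamma_i$ be the components of $\Gamma\cap\{\rho_k<2r\}$, and let $a_i$ be their areas. The set $\Gamma_i\cap\{\rho_k\le3r/2\}$ is compact, and $\Phi$ vanishes on the rest of $\Gamma_i$. Hence $\Phi_\sharp\lb\Gamma_i\rb$ is an integral cycle in $\R^3$ of mass at most $Ca_i$. By the isoperimetric inequality, it bounds a $3$-current of mass at most $Ca_i^{3/2}$. Stokes' theorem now gives
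\[
\left|\int_{\Gamma_i}\Phi_1\,d\Phi_2\wedge d\Phi_3\right|\le Ca_i^{3/2}.
\]
The sum of these integrals over $i$ is the left side of \eqref{eq:flux}. Together with \eqref{eq:area}, this yields
\[
1\le C\sum_ia_i^{3/2}\le CA_0\,\sup_i a_i^{1/2}.
\]
So some $\Gamma_i$ has area greater than $a_0:=\frac12(CA_0)^{-2}$. We obtain $D$ by exhausting this $\Gamma_i$ with compact, connected domains.
\end{proof}

\subsection{Comparing the Minimum Values}
This is the only step that uses the scalar curvature bound.

\begin{prop}\label{prop:concave}
There is $c>0$ such that $e_k(s)+cs^2$ is concave on $I$ for all large $k$.
\end{prop}

\begin{proof}
Fix a large $k$, a parameter $s\in I$, and a minimizer $\Omega$ of $\A_{k,s}$. Let $D\subset\Gamma$ be given by Proposition \ref{prop:component}. Its intrinsic neighborhood $D_r$ is a closed subset of $\Gamma\cap\{\rho_k\le3r\}$, so it is compact. Let $\zeta$ be the function from Proposition \ref{prop:cutoff}. By \eqref{eq:bounds}, \eqref{eq:gauss}, and \eqref{eq:area},
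\[
Q(\zeta)\le4\pi+\big(C_0r^{-2}+L+|\kappa|\big)A_0,\qquad\int_\Gamma w_k\zeta\,da\ge\delta a_0.
\]
Approximate $\zeta$ in $W^{1,2}$ by smooth functions with compact support, and then multiply by a constant. This gives a function $\zeta\in C^\infty_c(\Gamma)$ with
\[
\int_\Gamma w_k\zeta\,da=1,\qquad Q(\zeta)\le Q_0,
\]
where $Q_0>0$ is independent of $k$, $s$, and $\Omega$.

Let $\Omega_t$ be the associated variation, and put $V=\int_\Omega w_k\,dv_k$. Then $\int_{\Omega_t}w_k\,dv_k=V+t+O(t^2)$. By \eqref{eq:second},
\[
e_k(s+\sigma)\le\A_{k,s+\sigma}(\Omega_t)\le e_k(s)+\frac{Q_0}{2}t^2+o(t^2)-\sigma\big(V+t+O(t^2)\big).
\]
Both signs of $t$ are allowed, because $\Gamma$ does not meet $\bd M_k$. Taking $t=\sigma/Q_0$, we find that
\[
e_k(s+\sigma)\le e_k(s)-V\sigma-\frac{\sigma^2}{2Q_0}+o(\sigma^2)\quad\text{as }\sigma\to0.
\]
Set $c=1/(4Q_0)$. The last inequality shows that if $l$ is any affine function, then $e_k(s)+cs^2-l(s)$ has no local minimum in the interior of $I$. A continuous function with this property lies above each of its chords, so $e_k(s)+cs^2$ is concave.
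\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pin}]
By Proposition \ref{prop:values}, $e_k\to e$ pointwise on $I$. Hence $e(s)+cs^2$ is concave on $I$, by Proposition \ref{prop:concave}. But $e$ is affine by Proposition \ref{prop:model}, and $c>0$. This contradiction shows that $p\notin\spt\bd\lb E_0\rb$.
\end{proof}

\subsection{Boundaries and Corners}
It remains to produce a set $E_0$ that violates Theorem \ref{thm:pin} whenever one of the asserted inequalities fails.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $X$ be a smooth vector field on $M$ with $|X|\le1$ that equals $-\grad\dist(\cdot,\bd M)$ near $\bd M$. Put $h=\dv X$ and $w=1$. Then $h=H_{\bd M}$ on $\bd M$. For every Caccioppoli set $E\subset M$, the divergence theorem gives $\A^h(E)\ge0=\A^h(M)$. Consequently
\[
\A^{h+w}(E)\ge-\vol(E)\ge-\vol(M)=\A^{h+w}(M).
\]
So $E_0=M$ minimizes both functionals, and $p\in\bd M=\spt\bd\lb M\rb$. By Theorem \ref{thm:pin}, we cannot have $h(p)<\eta$. This proves Theorem \ref{thm:local}, and with it Theorem \ref{thm:main}.
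\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
Suppose that $H_-(p)<H_+(p)$. Choose a small closed disk $\Delta\subset\Sigma$, centered at $p$, on which $H_-<H_+$. Choose a smooth compact domain $E_0\subset M_-$ with $E_0\cap\Sigma=\Delta$.

Extend $g|_{M_-}$ smoothly across $\Sigma$, take the gradient of the signed distance to $\bd E_0$, and cut it off away from $\bd E_0$. This gives a smooth vector field $X$ on $M_-$ with $|X|\le1$. It equals the outward normal on $\bd E_0$, and $\dv X=H_-$ on $\Delta$. Extend $X$ to $M_+$ by parallel transport along the geodesics normal to $\Sigma$, and cut it off away from $\Sigma$. The resulting field is Lipschitz on $M$, is smooth on each side, and has norm at most one. Computed in $M_+$, its divergence equals $H_+$ on $\Delta$.

Let $q$ be a Lipschitz extension to $M$ of the function $\dv X|_{M_-}$, and put
\[
h=q-\Lambda\dist(\cdot,E_0).
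\]
We have $q<\dv X$ on a neighborhood of $\Delta$ in $M_+$, and the rest of $M_+$ has positive distance from $E_0$. So for large $\Lambda$ there is $\eps>0$ such that $h\le\dv X-\eps$ on $M_+$. Let $w$ be a Lipschitz function with $0\le w\le\eps$ and $w(p)>0$, supported so close to $p$ that $M_-\cap\spt w\subset E_0$. Then, for $s\in\{0,1\}$,
\[
h+sw\ge\dv X\ \text{ a.e.\ in }E_0,\qquad h+sw\le\dv X\ \text{ a.e.\ in }M\setminus E_0.
\]
Since $g$ and $X$ are Lipschitz, the divergence theorem applies. For every Caccioppoli set $E$ it gives
\[
\A^{h+sw}(E)\ge\int_E(\dv X-h-sw)\,dv\ge\int_{E_0}(\dv X-h-sw)\,dv=\A^{h+sw}(E_0).
\]
Thus $E_0$ minimizes both $\A^h$ and $\A^{h+w}$, and $p\in\spt\bd\lb E_0\rb$. The manifolds $M_k$ have no boundary, so \eqref{eq:bounds} holds for every $\eta$, and in particular for some $\eta>h(p)$. This contradicts Theorem \ref{thm:pin}.
\end{proof}

\begin{thebibliography}{99}

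\bibitem{ap} B. Allen and R. Perales, \emph{Intrinsic flat stability of manifolds with boundary where volume converges and distance is bounded below}, arXiv:2006.13030.

\bibitem{aps} B. Allen, R. Perales, and C. Sormani, \emph{Volume above distance below}, J. Differential Geom. 126 (2024).

\bibitem{ak} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem{bamler} R. Bamler, \emph{A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature}, Math. Res. Lett. 23 (2016).

\bibitem{bartnik} R. Bartnik, \emph{New definition of quasilocal mass}, Phys. Rev. Lett. 62 (1989).

\bibitem{bp} C. Bavard and P. Pansu, \emph{Sur le volume minimal de $\R^2$}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

\bibitem{bray} H. Bray, \emph{The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}, Ph.D. thesis, Stanford University, 1997.

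\bibitem{castillon} P. Castillon, \emph{An inverse spectral problem on surfaces}, Comment. Math. Helv. 81 (2006).

\bibitem{fiala} F. Fiala, \emph{Le probl\`eme des isop\'erim\`etres sur les surfaces ouvertes \`a courbure positive}, Comment. Math. Helv. 13 (1941).

\bibitem{gromov2014} M. Gromov, \emph{Dirac and Plateau billiards in domains with corners}, Cent. Eur. J. Math. 12 (2014).

\bibitem{gromov4} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{gl} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. 111 (1980).

\bibitem{gulliver} R. Gulliver and H. B. Lawson, \emph{The structure of stable minimal hypersurfaces near a singularity}, Proc. Sympos. Pure Math. 44 (1986).

\bibitem{hartman} P. Hartman, \emph{Geodesic parallel coordinates in the large}, Amer. J. Math. 86 (1964).

\bibitem{jauregui} J. Jauregui, \emph{Smoothing the Bartnik boundary conditions and related results on Bartnik's quasi-local mass}, J. Geom. Phys. 136 (2019).

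\bibitem{jl} J. Jauregui and D. Lee, \emph{Lower semicontinuity of ADM mass under intrinsic flat convergence}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{leetopping} M.-C. Lee and P. Topping, \emph{Metric limits of manifolds with positive scalar curvature}, arXiv:2203.01223.

\bibitem{maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{my} L. Mazurowski and X. Yao, \emph{Scalar curvature under weak limits of manifolds}, arXiv:2605.03136.

\bibitem{mymeasure} L. Mazurowski and X. Yao, \emph{Scalar curvature lower bounds and convergence in measure}, arXiv:2609.34141.

\bibitem{miao} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002).

\bibitem{sy} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979).

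\bibitem{sst} K. Shiohama, T. Shioya, and M. Tanaka, \emph{The geometry of total curvature on complete open surfaces}, Cambridge University Press, 2003.

\bibitem{sormani} C. Sormani et al., \emph{Conjectures on convergence and scalar curvature}, arXiv:2103.10093.

\bibitem{sw} C. Sormani and S. Wenger, \emph{The intrinsic flat distance between Riemannian manifolds and other integral current spaces}, J. Differential Geom. 87 (2011).

\bibitem{flat} \emph{Scalar curvature lower bounds under intrinsic flat convergence}, arXiv:2612.50725.

\bibitem{current} \emph{Scalar curvature on closed integral current spaces}, arXiv:2612.49030.

\end{thebibliography}

\end{document}
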